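\documentclass{article}

\usepackage[totalheight=21 true cm, totalwidth=15.2 true cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\autt}{\underline{\operatorname{Aut}}^\otimes}
\newcommand{\TANN}{\operatorname{TANN}}
\newcommand{\PROALG}{\operatorname{PROALG}}
\newcommand{\PRO}{\operatorname{PRO}}

\title{A Short Proof of the Axiomatization of Proalgebraic Groups}
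\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Pillay and M.~Wibmer introduced a many-sorted first order theory whose models are skeletal tannakian categories with a fibre functor and correspond, up to isomorphism, to proalgebraic groups. We give a short proof of this theorem, for the same language and the same axioms. The tannakian reconstruction theorem is not assumed. Instead, one lemma of linear algebra shows that every model consists of the representations of its own group. We also give short proofs of their theorems on diagonalizable groups and on types.
\end{abstract}

\section*{Introduction}

G.~Cherlin, L.~van den Dries and A.~Macintyre \cite{CDM} studied a profinite group through a many-sorted structure built from its finite quotients. A.~Pillay and M.~Wibmer \cite{PW} found a counterpart for proalgebraic groups, with representations in the place of finite quotients. Their main theorem \cite[Prop.~1.18, Theorem~2.2 and Cor.~2.3]{PW} has two parts. First, the models of a certain first order theory $\PROALG$ form a category equivalent to the category $\TANN$ of pointed skeletal neutral tannakian categories with a fibre functor. Second, the functor from $\TANN$ to proalgebraic groups is full and essentially surjective, and it is bijective on isomorphism classes. As a result, every proalgebraic group has a well-defined first order theory.

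The proof in \cite{PW} passes through abstract tensor categories. It constructs tensor skeletons, verifies that a model gives rise to a rigid abelian tensor category, and invokes the reconstruction theorem \cite[Theorem~2.11]{DM}. It then builds strict tensor functors and their inverses, checking their compatibility with the constraints.

We prove both parts (Theorem~\ref{theo: main}) by going from a model directly to its group $G$. A model is a family of vector spaces together with certain linear maps, which we call arrows. The key point is Lemma~\ref{lemma: key}: a $G$-stable subspace is the image of an arrow, because its stability is witnessed by finitely many arrows. It follows that the arrows are exactly the $G$-equivariant maps and that all representations of $G$ occur in the model. The tannakian axioms then need no verification, since they hold for representations. To lift a morphism of groups one only has to choose an isomorphism for each tensor irreducible object. The argument needs nothing about group schemes beyond the local finiteness of the regular representation.

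The same description shortens the proofs of the two other theorems of \cite{PW}. The theory of diagonalizable proalgebraic groups is weakly bi-interpretable with that of a field and an abelian group (Theorem~\ref{theo: diagonalizable}); here a canonical choice of bases replaces the explicit coding in \cite{PW}. The type of a representation over the base field determines its image (Theorem~\ref{theo: types}); here a dimension count replaces the analysis of defining degrees and Hermann's bounds for ideal membership.

\medskip

Several ingredients are borrowed. The free tensor product on a skeleton, and the idea of defining a lift on its generators, come from \cite{PW}. The ring $\OO$ below is the usual coend of tannakian theory \cite{Del,JS}. Proposition~\ref{prop: standard} is a concrete form of the reconstruction theorem, and we claim no novelty for its statement. The device in Lemma~\ref{lemma: key}, realizing the endomorphisms of a finite diagram as a kernel inside the category, is taken from M.~Nori's work on diagram categories \cite{vW,HMS}; a related object occurs in the proof of \cite[Theorem~2.11]{DM}. S.~Malacarne \cite{Mal} gave a similarly concrete proof of duality for compact quantum groups. Other first order treatments of tannakian categories are due to M.~Kamensky \cite{Kam} and M.~Crumley \cite{Cru}.

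\medskip

Section~1 contains the algebra. In Section~2 we recall $\PROALG$ and deduce the main theorem. Sections~3 and~4 treat diagonalizable groups and types, and are independent of each other. We take definitions from \cite{PW}, but none of its results.

\section{Tannakian categories}

We recall the two categories that occur in the main theorem. We then introduce a concrete substitute for tannakian categories and show that it always comes from a group.

\medskip

\noindent{\bf\large Notation and Conventions:}

\medskip

Algebras are commutative and have a unit. By a \emph{proalgebraic group} we mean an affine group scheme $G$ over a field $k$, and representations have finite dimension. A linear map and its extensions of scalars are denoted by the same letter.

For a representation $V$, $v\in V$ and $\ell\in V^*$, the \emph{matrix coefficient} $c_{\ell,v}\in k[G]$ is the function $g\mapsto\ell(gv)$. We let $G$ act on $k[G]$ by right translation, so that $v\mapsto c_{\ell,v}$ is equivariant. The space $k[G]$ is the union of its finite dimensional $G$-stable subspaces \cite[Section~3.3]{Wat}.

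\begin{lemma}\label{lemma: coefficients}
Let $G$ be a proalgebraic group over $k$.
\begin{enumerate}
\item Every representation embeds into some $k[G]^n$.
\item We have $c_{\ell,v}=0$ if and only if $\ell$ vanishes on a subrepresentation containing $v$.
\item Every element of $k[G]$ is a matrix coefficient.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $c_{\ell,v}$ takes the value $\ell(v)$ at the identity. For (i), use $v\mapsto(c_{\ell_i,v})_i$ with $(\ell_i)$ a basis of $V^*$. For the non-trivial direction of (ii), take the kernel of $w\mapsto c_{\ell,w}$. For (iii), place the given function in a finite dimensional stable subspace and let $\ell$ be evaluation at the identity.
\end{proof}

\subsection{Recollection}

We use the terminology of \cite{DM}. A \emph{neutral tannakian category} over $k$ is an essentially small rigid abelian tensor category $C$, with $k$ as the endomorphism ring of the identity object, that admits a \emph{fibre functor}. This is an exact faithful $k$-linear tensor functor $\omega$ to finite dimensional $k$-vector spaces. (Faithfulness is automatic by \cite[Cor.~2.10]{Del}.) The tensor automorphisms of $\omega\otimes_kR$, for $k$-algebras $R$, form the group functor $\autt(\omega)$.

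The \emph{words} in a set $I$ of \emph{letters} are the elements of the free magma on $I$, that is, the fully bracketed non-empty products of letters. The \emph{length} of a word is the number of its factors. The category $C$ is \emph{pointed skeletal} if it has exactly one zero object, its non-zero objects form under $\otimes$ the free magma on a set $I$, and each non-zero object is isomorphic to exactly one element of $I$. The elements of $I$ are called \emph{tensor irreducible} in \cite{PW}.

An object of $\TANN$ is a triple $(k,C,\omega)$ with $C$ pointed skeletal. A morphism to $(k',C',\omega')$ is a triple $(\lambda,T,\alpha)$ consisting of a field homomorphism $\lambda\colon k\to k'$, a $k$-linear strict tensor functor $T\colon C\to C'$ with $T(I)\subseteq I'$, and an isomorphism of tensor functors $\alpha\colon\omega\otimes_kk'\to\omega'T$. Here \emph{strict} means that $T$ commutes exactly with $\otimes$ and with the associativity and commutativity constraints. Morphisms are composed componentwise, after extending scalars.

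An object of $\PRO$ is a pair $(k,G)$, where $G$ is a proalgebraic group over $k$. A morphism to $(k',G')$ consists of a field homomorphism $\lambda\colon k\to k'$ and a homomorphism $\phi\colon G'\to G_{k'}$.

\subsection{Closed systems}

\begin{defi}
A \emph{system} $\M$ over a field $k$ consists of
\begin{itemize}
\item a set $I$ of letters with a distinguished element $1$,
\item a non-zero finite dimensional $k$-vector space $V_b$ for each word $b$, with $\dim V_1=1$,
\item isomorphisms $V_b\otimes_kV_c\to V_{bc}$, which we treat as identifications, and
\item for all words $b,c$, a set of linear maps $V_b\to V_c$, called \emph{arrows}.
\end{itemize}
A \emph{morphism} $(\lambda,T,\alpha)\colon\M\to\M'$ consists of a field homomorphism $\lambda\colon k\to k'$, a map $T$ on words with $T(I)\subseteq I'$ and $T1=1'$, and $k'$-linear isomorphisms $\alpha_b\colon V_b\otimes_kk'\to V'_{Tb}$. We require that
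\begin{equation}\label{eq: multiplicative}
T(bc)=(Tb)(Tc),\qquad\alpha_{bc}=\alpha_b\otimes\alpha_c,
\end{equation}
and that $\alpha_cf\alpha_b^{-1}$ is an arrow for every arrow $f\colon V_b\to V_c$.
\end{defi}

\begin{defi}
A system is \emph{closed} if the following conditions hold.
\begin{itemize}
\item[\rm(A1)] Identity maps are arrows. So are sums, scalar multiples, composites and tensor products of arrows.
\item[\rm(A2)] The maps $u\otimes(v\otimes w)\mapsto(u\otimes v)\otimes w$, $v\otimes w\mapsto w\otimes v$ and $v\mapsto e\otimes v$, where $0\neq e\in V_1$, are arrows.
\item[\rm(A3)] For each word $b$ there are a letter $b^\vee$ and a perfect pairing $V_b\otimes V_{b^\vee}\to V_1$ such that the pairing and its copairing $V_1\to V_{b^\vee}\otimes V_b$ are arrows.
\item[\rm(A4)] For all words $b,c$ there are a letter $d$ and an isomorphism $V_d\simeq V_b\oplus V_c$ under which both inclusions and both projections are arrows.
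\item[\rm(A5)] The kernel of an arrow, if non-zero, is the image of an injective arrow whose source is a letter. If $i$ is an injective arrow and $i\circ f$ is an arrow, then so is $f$.
\item[\rm(A6)] The image of an arrow, if proper, is the kernel of a surjective arrow whose target is a letter. If $q$ is a surjective arrow and $f\circ q$ is an arrow, then so is $f$.
\item[\rm(A7)] Every word has a bijective arrow to some letter, and there is no bijective arrow between distinct letters.
\end{itemize}
\end{defi}

By (A1) and (A4), zero maps are arrows. Moreover, each finite direct sum of spaces $V_b$ can be identified with some $V_d$, in such a way that matrices of arrows between direct sums are arrows. We make these identifications from now on.

\begin{ex}\label{ex: standard}
Let $G$ be a proalgebraic group. Choose one representation $V_b$, $b\in I$, in each non-zero isomorphism class, with $V_1$ the trivial representation of dimension one. Let $V_{bc}$ be the representation $V_b\otimes_kV_c$, and let the arrows be all equivariant maps. We call the result a \emph{standard system} of $G$. It is closed, since duals, direct sums, kernels and cokernels exist for representations.
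\end{ex}

\subsection{The group of a closed system}

Let $\M$ be a closed system. For a $k$-algebra $R$, let $G(\M)(R)$ be the group of all families $g=(g_b)$ of $R$-linear automorphisms of the $V_b\otimes_kR$ that commute with the arrows and satisfy $g_{bc}=g_b\otimes g_c$. Let $\OO$ be the quotient of $\bigoplus_bV_b^*\otimes_kV_b$ by the span of the relations
\begin{equation}\label{eq: relations}
\ell f\otimes v-\ell\otimes fv\qquad(f\colon V_b\to V_c\text{ an arrow},\ v\in V_b,\ \ell\in V_c^*).
\end{equation}
We write $[\ell,v]$ for the class of $\ell\otimes v$.

\begin{lemma}\label{lemma: ring}
The functor $G(\M)$ is a proalgebraic group with coordinate ring $\OO$, and $c_{\ell,v}=[\ell,v]$.
\end{lemma}
\begin{proof}
Put $[\ell,v][\ell',v']=[\ell\otimes\ell',v\otimes v']$. This is well defined, since $f\otimes\id$ and $\id\otimes f$ are arrows whenever $f$ is. The relations (\ref{eq: relations}) for the three kinds of arrows in (A2) show that the product is associative and commutative, with unit $[e^*,e]$, where $e^*(e)=1$.

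The formula $\ell(g_bv)=\chi([\ell,v])$ matches the linear maps $\chi\colon\OO\to R$ with the families $(g_b)$ of $R$-linear endomorphisms that commute with the arrows. The map $\chi$ is an algebra homomorphism exactly when $g_{bc}=g_b\otimes g_c$ and $g_1=1$. In that case $g_b\otimes g_{b^\vee}$ preserves the perfect pairing in (A3), so $g_b$ is invertible. Conversely, if $g\in G(\M)(R)$, then the arrow $e\mapsto e\otimes e$ gives $g_1^2=g_1$, so $g_1=1$.
\end{proof}

Thus the $V_b$ are representations of $G(\M)$, the arrows are equivariant and $V_1$ is trivial.

\begin{lemma}\label{lemma: key}
Every $G(\M)$-stable subspace $W$ of $V_b$ is the image of an arrow.
\end{lemma}
\begin{proof}
We may assume $W\neq0$. Let $(w_j)$ be a basis of $W$ and $(\ell_i)$ a basis of its annihilator. Since $W$ is stable, $[\ell_i,w_j]=0$. Hence all $\ell_i\otimes w_j$ lie in the span of the relations (\ref{eq: relations}) belonging to a finite set $F$ of arrows, which we take to contain $\id_{V_b}$. Let $J$ be the set of their sources and targets, and let $E$ be the kernel of
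$$
\partial\colon\bigoplus_{c\in J}\Hom_k(V_c,V_c)\longrightarrow\bigoplus_{(f\colon V_c\to V_d)\in F}\Hom_k(V_c,V_d),\qquad a\mapsto(fa_c-a_df)_f.
$$
For $a\in E$, the linear form $\ell\otimes v\mapsto\ell(a_cv)$ on $\bigoplus_{c\in J}V_c^*\otimes_kV_c$ kills the relations belonging to $F$. Therefore $\ell_i(a_bw_j)=0$ for all $i,j$, that is, $a_bW\subseteq W$. As $E$ contains the family of identity maps, we obtain
$$
W=\sum_j\varepsilon_j(E),\qquad\text{where }\varepsilon_j(a)=a_bw_j.
$$

Choose a basis of each $V_c$ and use it to identify $\Hom_k(V_c,V_d)$ with $V_d^{\dim V_c}$. Then $a_c\mapsto fa_c$ is a diagonal matrix with entries $f$, while $a_d\mapsto a_df$ and $a_b\mapsto a_bw_j$ are matrices of scalars. So $\partial$ and the $\varepsilon_j$ are arrows. By (A5), $E$ is the image of an arrow. The same then holds for each $\varepsilon_j(E)$ and, by (A4), for their sum.
\end{proof}

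\begin{prop}\label{prop: standard}
\leavevmode
\begin{enumerate}
\item Every closed system $\M$ is a standard system of $G(\M)$.
\item If $\M$ is a standard system of $H$, then the natural map $H\to G(\M)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $f\colon V_b\to V_c$ be equivariant. By Lemma~\ref{lemma: key}, its graph is the image of an arrow into $V_b\oplus V_c$, with components $q$ and $r$, say. Then $q$ is surjective and $fq=r$. So $f$ is an arrow by (A6).

Let $U\neq0$ be a representation, and embed it into $\OO^n$ by Lemma~\ref{lemma: coefficients}~(i). The space $\OO$ is the sum of the images of the equivariant maps $v\mapsto[\ell,v]$. So $U$ lies in an equivariant image of a finite direct sum of spaces $V_b$, and is therefore a quotient of a stable subspace of some $V_d$. By Lemma~\ref{lemma: key} this subspace is a quotient of some $V_c$, so $U\simeq V_c/W$ with $W$ stable. By Lemma~\ref{lemma: key} and (A6), we get $U\simeq V_{c'}$ for a letter $c'$. This letter is unique by (A7), because equivariant maps are arrows.

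(ii) The dual map $\OO\to k[H]$ sends $[\ell,v]$ to the matrix coefficient $c_{\ell,v}$ of $H$. It is surjective by Lemma~\ref{lemma: coefficients}~(iii). Using direct sums, we can write any element of $\OO$ as a single $[\ell,v]$. If this element maps to zero, then by Lemma~\ref{lemma: coefficients}~(ii) the form $\ell$ vanishes on an $H$-subrepresentation containing $v$. As $\M$ is standard, that subrepresentation is the image of an arrow $f$. Writing $v=fw$, we find $[\ell,v]=[\ell f,w]=0$.
\end{proof}

\subsection{Lifting morphisms}

Let $\M$ and $\M'$ be closed systems with groups $G$ and $G'$. A morphism $(\lambda,T,\alpha)\colon\M\to\M'$ induces $\phi\colon G'\to G_{k'}$ by
\begin{equation}\label{eq: phi}
\phi(g')_b=\alpha_b^{-1}g'_{Tb}\alpha_b.
\end{equation}
This makes $\M\rightsquigarrow(k,G(\M))$ a functor to $\PRO$. Formula (\ref{eq: phi}) says that $(\lambda,T,\alpha)$ lies over a given $(\lambda,\phi)$ exactly when every $\alpha_b$ is $G'$-equivariant, where $G'$ acts on $V_b\otimes_kk'$ through $\phi$.

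\begin{prop}\label{prop: lifting}
The functor from closed systems to $\PRO$ is full and essentially surjective, and it is bijective on isomorphism classes.
\end{prop}
\begin{proof}
Essential surjectivity follows from Example~\ref{ex: standard} and Proposition~\ref{prop: standard}~(ii).

Let $(\lambda,\phi)$ be given. By Proposition~\ref{prop: standard}~(i), for each letter $b$ there is a unique letter $Tb$ admitting a $G'$-isomorphism $\alpha_b\colon V_b\otimes_kk'\to V'_{Tb}$, and we choose one such isomorphism. Note that $T1=1'$. Extend $T$ and $\alpha$ to all words by (\ref{eq: multiplicative}). Then all $\alpha_b$ are equivariant. If $f$ is an arrow, then $\alpha_cf\alpha_b^{-1}$ is equivariant, hence an arrow. So $(\lambda,T,\alpha)$ is a morphism over $(\lambda,\phi)$, and the functor is full.

An endomorphism of $\M$ over the identity has $T=\id$, by the uniqueness of $Tb$. Its $\alpha_b$ are $G$-automorphisms, so the $\alpha_b^{-1}$ define an inverse. Now lift an isomorphism in $\PRO$ and its inverse to morphisms $h$ and $h'$. Both $hh'$ and $h'h$ lie over identities and are therefore invertible. Hence $h$ is an isomorphism.
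\end{proof}

\section{$\PROALG$: Closed systems as first order structures}

We recall the language and the axioms of \cite[Sections 2.1 and 2.2]{PW} in the above terms, and then prove the main theorem.

\subsection{The language and the axioms}

The language $\LL$ has a field sort and sorts $B_p$, $X_p$, $B_{p,q}$ and $X_{p,q}$, where $p$ and $q$ are pairs of positive integers. A system becomes an $\LL$-structure as follows. For $p=(m,n)$,
\begin{itemize}
\item $B_p$ is the set of words $b$ of length $m$ with $\dim V_b=n$, and $X_p$ is the disjoint union of these $V_b$;
\item $B_{p,q}$ is the disjoint union of the sets of arrows $V_b\to V_c$ with $b\in B_p$ and $c\in B_q$;
\item $X_{p,q}$ is the set of pairs $(f,v)$ with $f\in B_{p,q}$ and $v$ in the domain of $f$.
\end{itemize}
There are symbols for the ring structure of $k$ and for the letter $1$. There are function symbols for the projections $X_p\to B_p$ and $X_{p,q}\to B_{p,q}$, the source and target of an arrow, the maps $(f,v)\mapsto v$ and $(f,v)\mapsto fv$, scalar multiplication, and the tensor product of vectors. There are relation symbols on $X_p$ for the zero vectors, the graph of addition within each $V_b$, and the $n$-tuples that are bases of some $V_b$.

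The $27$ axioms of $\PROALG$, read with their evident misprints corrected, fall into two groups. The first group says that an $\LL$-structure is, up to isomorphism, the structure of a system:
\begin{itemize}
\item By (1)--(6) and (27), $k$ is a field and the fibres of $X_p\to B_p$ are $n$-dimensional vector spaces, with the relations just described.
\item By (7)--(9), each fibre of $X_{p,q}\to B_{p,q}$ is the graph of a linear map, and distinct fibres give distinct maps.
\item By (13)--(15), the tensor product of vectors induces a product on the union of the $B_p$ and identifies $V_b\otimes_kV_c$ with $V_{bc}$.
\item By (19) and (20), this product is free on the elements of the sorts $B_{(1,n)}$.
\end{itemize}
The second group says that the system is closed. Axioms (10)--(12) and (16) are (A1), axioms (17), (18) and (22) are (A2), axioms (23)--(26) are (A3)--(A6), and axiom (21) is (A7). All these conditions are first order. Indeed, a sort fixes the dimension and allows only finitely many patterns of factorization, and every space that (A3)--(A7) assert to exist belongs to a letter of bounded dimension.

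\subsection{Equivalence of $\PROALG$ and $\TANN$}

A \emph{homomorphism} of models is a family of maps, one for each sort, that preserves the constants, functions and relations.

\begin{lemma}\label{lemma: models}
The category of models of $\PROALG$ and homomorphisms is equivalent to the category of closed systems.
\end{lemma}
\begin{proof}
It remains to compare morphisms. A homomorphism $h$ restricts to a field homomorphism $\lambda$, a map $T$ on words, and $\lambda$-semilinear maps $V_b\to V'_{Tb}$. The latter preserve bases, so they induce isomorphisms $\alpha_b$. Since $h$ preserves the sorts, $1$ and $\otimes$, we have $T(I)\subseteq I'$, $T1=1'$ and (\ref{eq: multiplicative}). The three functions on $X_{p,q}$ force $h(f,v)=(h(f),h(v))$ and $h(f)(h(v))=h(fv)$. Thus
$$
h(v)=\alpha_b(v\otimes1),\qquad h(f)=\alpha_cf\alpha_b^{-1},\qquad h(f,v)=(h(f),h(v)).
$$
So $(\lambda,T,\alpha)$ is a morphism of systems, and it determines $h$. Conversely, a morphism of systems preserves lengths and dimensions, and these formulas extend $\lambda$ and $T$ to a homomorphism.
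\end{proof}

\begin{theo}[Pillay--Wibmer]\label{theo: main}
\leavevmode
\begin{enumerate}
\item The models of $\PROALG$ and their homomorphisms form a category equivalent to $\TANN$.
\item The functor $(k,C,\omega)\rightsquigarrow(k,\autt(\omega))$ from $\TANN$ to $\PRO$ is full and essentially surjective, and it is bijective on isomorphism classes. The same holds for the functor $\M\rightsquigarrow(k,G(\M))$ on models of $\PROALG$.
\end{enumerate}
\end{theo}
\begin{proof}
To $(k,C,\omega)$ we attach a system $S(k,C,\omega)$. Its words are the non-zero objects of $C$, its letter $1$ is the one isomorphic to the identity object, $V_b=\omega(b)$, and its arrows are the maps $\omega(f)$. Conditions (A1)--(A4) hold because $\omega$ is a $k$-linear tensor functor on a rigid additive category. Being exact and faithful, $\omega$ preserves kernels and cokernels and reflects monomorphisms, epimorphisms and isomorphisms. This gives (A7) and the first halves of (A5) and (A6). If $\omega(i)$ is injective and its image contains that of $\omega(j)$, then $\operatorname{coker}(i)\circ j=0$, so $j$ factors through $i$. This and its dual give the second halves. Thus the system is closed.

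A morphism $(\lambda,T,\alpha)$ in $\TANN$ restricts to a morphism of systems, since $T1$ is a letter isomorphic to the identity object and the naturality of $\alpha$ reads
\begin{equation}\label{eq: natural}
\omega'(Tf)=\alpha_c\,\omega(f)\,\alpha_b^{-1}.
\end{equation}
Conversely, given a morphism of systems, put $T0=0$. As $\omega'$ is faithful, (\ref{eq: natural}) has a unique solution $Tf$. Conjugation by $\alpha$ respects identities, composites and linear combinations. By (\ref{eq: multiplicative}) it also respects tensor products and the associativity and commutativity maps of vector spaces. By faithfulness $T$ has the same properties, and $T1=1'$. So $T$ is a $k$-linear strict tensor functor, and $\alpha$ is an isomorphism of tensor functors by (\ref{eq: multiplicative}) and (\ref{eq: natural}). Hence $S$ is fully faithful.

Given a closed system $\M$, let $C$ be the category of its words and arrows with a zero object $0$ adjoined. Its tensor product is the product of words, with $b0=0b=0$, and its constraints are those of vector spaces. By Proposition~\ref{prop: standard}~(i), $b\mapsto V_b$ is a tensor equivalence from $C$ to the category of representations of $G(\M)$. So $C$ is a pointed skeletal neutral tannakian category with fibre functor $\omega(b)=V_b$, and $S(k,C,\omega)=\M$. Thus $S$ is an equivalence, and (i) follows from Lemma~\ref{lemma: models}.

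By definition $\autt(\omega)=G(S(k,C,\omega))$, and on morphisms both functors are given by (\ref{eq: phi}). So (ii) is Proposition~\ref{prop: lifting}.
\end{proof}

In particular, the theory $\Th(G)$ of a proalgebraic group $G$ is well defined as the theory of any model $\M$ with $G(\M)\simeq G$.

\section{Diagonalizable proalgebraic groups}

For an abelian group $A$, let $D(A)_k$ be the proalgebraic group $R\rightsquigarrow\Hom(A,R^\times)$ over $k$. Groups of this form are called \emph{diagonalizable}. We use the following standard facts \cite[Chapter~IV, \S1]{DG}. The character group of $D(A)_k$ is $A$. Its representations form the tensor category of finite dimensional $A$-graded vector spaces. A proalgebraic group is diagonalizable if and only if all its representations are direct sums of one-dimensional ones.

By Proposition~\ref{prop: standard}, $G(\M)$ is therefore diagonalizable if and only if each $V_b$ has a basis whose members lie in images of arrows with source in $B_{(1,1)}$. Adding this first order condition to $\PROALG$ gives the \emph{theory of diagonalizable proalgebraic groups}.

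Two theories are \emph{weakly bi-interpretable} \cite[Section~3.3]{Vis} if each is interpreted in the other, by formulas without parameters that do not depend on the model, and both composite interpretations take every model to an isomorphic one.

\begin{theo}[{\cite[Theorem~3.2]{PW}}]\label{theo: diagonalizable}
There is a weak bi-interpretation between the theory of diagonalizable proalgebraic groups and the two-sorted theory of a field $k$ and an abelian group $A$.
\end{theo}
\begin{proof}
By Proposition~\ref{prop: standard}, $B_{(1,1)}$ is the character group of $G(\M)$. Its neutral element is $1$, and $b+c=d$ if and only if there is a non-zero arrow $V_{bc}\to V_d$. This defines an interpretation $\Xi(\M)=(k,B_{(1,1)})$.

In the other direction we define a system $\Omega(k,A)$. A letter is a non-empty finite subset of $A\times\{1,2,\ldots\}$ that contains $(a,i-1)$ whenever it contains $(a,i)$ with $i>1$. The letter $1$ is $\{(0,1)\}$. For a word $b$ with letters $S_1,\ldots,S_m$, read from left to right, put
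$$
S_b=S_1\times\cdots\times S_m,\qquad V_b=k^{S_b},\qquad\deg((a_1,i_1),\ldots,(a_m,i_m))=a_1+\cdots+a_m.
$$
Set $(v\otimes w)(s,t)=v(s)w(t)$. An arrow $V_b\to V_c$ is a matrix $f\colon S_c\times S_b\to k$ with $f(t,s)=0$ unless $\deg t=\deg s$. A letter records precisely the dimensions of the homogeneous components of a graded space. So $\Omega(k,A)$ is a standard system of $D(A)_k$.

Consider the sets that are interpretable in $(k,A)$, uniformly and without parameters. They are closed under products and definable subsets. Using tuples of zeros and ones from $k$ as labels, we see that they include $Y_n=A\times\{1,\ldots,n\}$ and are closed under finite disjoint unions. Together with $Y$ they include the set $[Y]^n$ of its $n$-element subsets, namely the injective $n$-tuples modulo permutations, and membership is definable.

Now $B_{(1,n)}$ is a definable subset of $[Y_n]^n$. For $p=(m,n)$, the sort $B_p$ is the finite disjoint union of the products $B_{(1,n_1)}\times\cdots\times B_{(1,n_m)}$ over all bracketings and all factorizations $n=n_1\cdots n_m$. The set $S_b\subseteq Y_n^m$ is definable from $b$, and $\deg$ is definable on $Y_n^m$. Identifying vectors and matrices with their graphs, and writing $q=(m',n')$, we obtain the other sorts as definable subsets
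$$
X_p\subseteq B_p\times[Y_n^m\times k]^n,\qquad
B_{p,q}\subseteq B_p\times B_q\times[Y_{n'}^{m'}\times Y_n^m\times k]^{nn'},\qquad
X_{p,q}\subseteq B_{p,q}\times X_p.
$$
The symbols of $\LL$ are given by projections, products of words, pointwise operations, the formula $(fv)(t)=\sum_{s\in S_b}f(t,s)v(s)$, and the non-vanishing of an $n\times n$ determinant. The last two are expressed by quantifying over an enumeration of the $n$ elements of $S_b$. So $\Omega$ is an interpretation.

The map $a\mapsto\{(a,1)\}$ gives $(k,A)\simeq\Xi\Omega(k,A)$. If $G(\M)$ is diagonalizable, then $\M$ and $\Omega\Xi(\M)$ have isomorphic groups, so they are isomorphic by Theorem~\ref{theo: main}.
\end{proof}

\begin{cor}
Let $G'$ be a proalgebraic group over $k'$. Then $\Th(G')=\Th(D(A)_k)$ if and only if $k'\equiv k$ and $G'\simeq D(A')_{k'}$ for some $A'\equiv A$.
\end{cor}
\begin{proof}
Diagonalizability is first order, and interpretations preserve elementary equivalence. Since no symbol links the two sorts, $(k',A')\equiv(k,A)$ if and only if $k'\equiv k$ and $A'\equiv A$.
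\end{proof}

\section{Types}

Fix a model $\M$ and $p=(m,n)$. For $b\in B_p$, let $G(b)$ be the scheme-theoretic image of $G(\M)$ in $\Gl(V_b)$. Let $Z$ be an $n\times n$ matrix of indeterminates. For a basis $\underline v=(v_1,\ldots,v_n)$ of $V_b$, let $J(\underline v)$ be the kernel of
$$
k[Z]\to\OO,\qquad Z_{ij}\mapsto[v_i^*,v_j].
$$
In the coordinates given by $\underline v$, the ideal of $G(b)$ in $k[Z,1/\det Z]$ is generated by $J(\underline v)$.

\begin{lemma}\label{lemma: definable}
For each $P\in k[Z]$, the set of bases $\underline v\in X_p^n$ with $P\in J(\underline v)$ is definable over $k$.
\end{lemma}
\begin{proof}
We may assume $P\neq0$. Write $P=\sum_t\mu_tP_t$, with $\mu_t\in k$ and $P_t$ a monomial of degree $d_t$. Put $b^0=1$ and $b^{d+1}=b^db$. For $0\neq e\in V_1$, the tensors $e\otimes v_{j_1}\otimes\cdots\otimes v_{j_d}$, bracketed from the left, form a basis of $V_{b^d}$. The image of $P_t$ in $\OO$ is $[\ell_t,w_t]$, where $w_t$ belongs to this basis of $V_{b^{d_t}}$ and $\ell_t$ to its dual basis, with indices read off from $P_t$.

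So the image of $P$ is the matrix coefficient of $\bigoplus_tV_{b^{d_t}}$ given by the vector $(w_t)_t$ and the form $\sum_t\mu_t\ell_t$. By Lemma~\ref{lemma: coefficients}~(ii) and Proposition~\ref{prop: standard}, it vanishes if and only if there are a letter $c$ with $\dim V_c\leq\sum_tn^{d_t}$, a vector $w\in V_c$ and arrows $f_t\colon V_c\to V_{b^{d_t}}$ such that
$$
f_tw=w_t\ \text{ for all }t\qquad\text{and}\qquad\sum_t\mu_t\,\ell_t\circ f_t=0.
$$
Only finitely many sorts are involved, so this is a first order condition on $\underline v$, $e$ and the $\mu_t$. It remains to quantify over $e$.
\end{proof}

\begin{theo}[{\cite[Theorem~4.11]{PW}}]\label{theo: types}
If $b,b'\in B_p$ satisfy $\tp(b/k)=\tp(b'/k)$, then some $k$-linear isomorphism $V_b\to V_{b'}$ carries $G(b)$ onto $G(b')$.
\end{theo}
\begin{proof}
Choose a basis $\underline v$ of $V_b$ and generators $P_1,\ldots,P_s$ of $J(\underline v)$. By Lemma~\ref{lemma: definable}, the statement that $V_x$ has a basis whose ideal contains $P_1,\ldots,P_s$ is a formula in $x$ over $k$. It holds for $b$ and hence for $b'$. So $V_{b'}$ has a basis $\underline v'$ with $J(\underline v)\subseteq J(\underline v')$. By symmetry, $V_b$ has a basis $\underline v''$ with
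$$
J(\underline v)\subseteq J(\underline v')\subseteq J(\underline v'').
$$
The two outer ideals differ by a substitution $Z\mapsto QZQ^{-1}$ with $Q\in\Gl_n(k)$, which preserves degrees. For every $d$, their subspaces of polynomials of degree at most $d$ thus have the same finite dimension. So both inclusions are equalities, and $v_i\mapsto v_i'$ is the required isomorphism.
\end{proof}

\end{document}
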